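\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Residual Front Speeds in Space-Time Periodic Flows and a Characterization of the Zero Diffusion Limit by Rotation Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reaction-diffusion fronts in mean zero, space-time periodic incompressible flows as the molecular diffusivity tends to zero, with the flow and the reaction fixed. For every nonnegative reaction that is fast enough relative to the velocity gradient, the front speed converges to the support function of the rotation set of the flow. For $C^1$ generic planar flows this formula holds for all reactions, however slow. A classical KPP front keeps a positive residual speed if and only if the flow has a ballistic trajectory advancing in the direction of propagation. Ballistic trajectories exist for an open dense set of smooth planar flows, and we construct them in the time periodic cellular flows where residual speeds were first computed. For slow combustion reactions, a positive volume of ballistic trajectories gives a residual speed but a single one need not: in an explicit flow, the limiting speed is zero at small reaction rates and one at large rates.
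\end{abstract}

\section{Introduction}

Whether a stirred flame needs molecular diffusion in order to move is a basic question in turbulent combustion. In a fluid at rest, the front speed is proportional to the square root of the diffusivity $\kappa$. Nolen and Xin \cite{NX} constructed combustion and KPP (Kolmogorov-Petrovsky-Piskunov) fronts in space-time periodic shear flows, and expressed the minimal KPP speed through a periodic parabolic eigenvalue. This variational principle holds for general periodic flows \cite{Nadin,NRX,Wein}. Computing with it, Zu, Chen and Xin \cite{ZCX} found that in a time periodic cellular flow with chaotic trajectories the KPP speed stays of order one as $\kappa\to0$. They called this a {\it residual} speed. Such speeds have since been computed in several chaotic flows \cite{LWXZ,SWXZ}. We know of no proof for these flows, and of no criterion telling which flows have a residual speed. This paper gives the criterion and identifies the limit.

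Consider the equation
\begin{equation}\label{e1}
u_t+B(x,t)\cdot\nabla u=\kappa\Delta u+f(u),\qquad x\in\R^n,\quad n\ge2 .
\end{equation}
The flow $B$ is smooth, divergence free, of period one in $t$ and in each $x_i$, and has mean zero over $\T^n$ at each time. We write $L=\sup\|\nabla B\|$. The reaction $f\in C^1([0,1])$ satisfies, for some $\theta\in[0,1)$,
\begin{equation}\label{e2}
f=0\ \text{ on }[0,\theta],\qquad f>0\ \text{ on }(\theta,1),\qquad f(1)=0 .
\end{equation}
The case $\theta>0$ is the combustion nonlinearity. The case $\theta=0$ includes $u(1-u)$, $u^2(1-u)$ and the Arrhenius reaction.

We measure the speed in a unit direction $e$ by the bulk burning rate of \cite{CKOR}. Fix a smooth nonincreasing $u_0$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $u^a$ solve (\ref{e1}) with data $u_0(x\cdot e-a)$, and set
\[
V(t)=\int_\R\int_{[0,1]^n}\big(u^a(t,x)-u^a(0,x)\big)\,dx\,da ,
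\]
\[
c_-(\kappa,e)=\liminf_{t\to\infty}\frac{V(t)}t,\qquad c_+(\kappa,e)=\limsup_{t\to\infty}\frac{V(t)}t .
\]
For the classical KPP reaction, both numbers equal the minimal front speed. In general we bound $c_-$ from below and $c_+$ from above, so no existence theory of fronts is needed. The speed is {\it residual} if $\liminf_{\kappa\to0}c_->0$.

Let $\phi_t$ be the flow map of $B$ from time $0$, and define
\begin{equation}\label{e3}
\rho_T(e)=\frac1T\max_x\,(\phi_T(x)-x)\cdot e,\qquad \rho(e)=\lim_{T\to\infty}\rho_T(e)=\inf_{T\in\mathbb N}\rho_T(e).
\end{equation}
The limit exists by subadditivity. It is the support function of the rotation set of Misiurewicz and Ziemian \cite{MZ}, and equals the maximum of $\int B\cdot e\,d\nu$ over the invariant probability measures $\nu$ of the flow on $\T^n\times\T$. Lebesgue measure is invariant, so $\rho\ge0$. The maximum is attained at an ergodic measure, so some trajectory $\gamma$ has a {\it rotation vector} $\varrho=\lim\gamma(t)/t$ with $\varrho\cdot e=\rho(e)$. A trajectory with nonzero rotation vector is called {\it ballistic}.

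Our main result is the formula
\begin{equation}\label{main}
\lim_{\kappa\to0}c_-(\kappa,e)=\lim_{\kappa\to0}c_+(\kappa,e)=\rho(e).
\end{equation}
Its right side involves neither the diffusivity nor the chemistry. We prove (\ref{main}) for every flow when the reaction is fast enough relative to $L$, and for every reaction when the flow is planar and $C^1$ generic. For a classical KPP reaction of any rate, we show that the speed is residual if and only if $\rho(e)>0$. We verify this condition for the flows of \cite{ZCX}. It also holds in all directions for the symmetric ABC flow, by the periodic orbits found in \cite{XYZ}. Some restriction in (\ref{main}) is necessary: we exhibit a flow with $\rho(e)=1$ in which slow combustion fronts have limiting speed zero.

The closest earlier results concern different limits or models. When the flow amplitude grows and $\kappa$ and $f$ are fixed, linear growth of the KPP speed in a steady flow is decided by $H^1$ first integrals \cite{BHN,Z}. A single trajectory is invisible to that theory. For the inviscid G-equation, the strong flow limit is governed by the fastest trajectories \cite{XY,XYZ}, but that model has no diffusion and no extinction. That a thin reacting filament survives stretching only above a critical reaction rate is known from model studies such as \cite{NHT}. The exponential cost of keeping a weak diffusion near a hyperbolic orbit goes back to Kifer \cite{Kifer}. The related problem of residual diffusivity is treated for expanding maps in \cite{IN}.

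In section 2 we prove (\ref{main}) for fast reactions. Section 3 gives two lower bounds for slow reactions, one of them from the variational principle. Section 4 treats generic planar flows. Section 5 contains the two examples.

\section{The Limiting Speed for Fast Reactions}

Throughout, we fix $\theta<\alpha<\beta<1$ and put $m=\min_{[\alpha,\beta]}f>0$. The ratio $m/L$ plays the role of a Damk\"ohler number.

\begin{theo}[Limiting Speed]\label{T1}
Let $f$ satisfy (\ref{e2}).

(i) For all $\kappa>0$ and all integers $T\ge1$, we have $c_+\le\rho_T(e)+Ce^{LT}\sqrt\kappa$, where $C=C(n,f)$. Hence $\limsup_{\kappa\to0}c_+\le\rho(e)$.

(ii) There is $K_0=K_0(n,\alpha,\beta)$ such that, if $m\ge K_0L$, then $c_-\ge\rho(e)$ for every $\kappa>0$. In particular (\ref{main}) holds.

(iii) Let $\gamma$ be a trajectory with rotation vector $\varrho$, and suppose that $D\phi_t(\gamma(0))$ and its inverse are bounded for $t\ge0$. Then, whatever the value of $m$, we have $c_-\ge\varrho\cdot e$ for all small $\kappa$.
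\end{theo}

If the displacements $\phi_T(x)-x$ are uniformly bounded, then (i) with $T\approx|\log\kappa|/(4L)$ gives $c_+\le C/|\log\kappa|$. The proof of the theorem occupies the rest of this section.

\subsection{Comparison with the Passive Scalar}

Write $u^a(t,x)=U(t,x\cdot e-a,x)$. Then $U(t,s,x)$ is periodic in $x$, $U(0,s,x)=u_0(s)$, and
\begin{equation}\label{hull}
U_t+B\cdot DU=\kappa D\cdot DU+f(U),\qquad D=\nabla_x+e\,\partial_s .
\end{equation}
We denote by $\iint$ the integral over $(s,x)\in\R\times\T^n$. On bounded time intervals, $U(1-U)$ and $DU$ decay rapidly as $|s|\to\infty$. Since $B$ has mean zero,
\begin{equation}\label{mass}
V(t)=\iint(U-u_0)=\int_0^t\iint f(U).
\end{equation}

Let $Y_t$ solve $dY=B\,dt+\sqrt{2\kappa}\,dW$ with $Y_0$ uniformly distributed in the unit cell. The ergodic theorem on $\T^n$ gives $\E|Y_t-Y_0|=o(t)$. Since $f\ge0$, the function $u^a$ lies above the solution with $f=0$. Therefore
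\begin{equation}\label{behind}
\iint_{s<0}(1-U)\le\E|Y_t-Y_0|=o(t),\qquad \iint_{s>0}U=V(t)+o(t).
\end{equation}

\noindent{\it Proof of (i):} Let $M=\sup f(u)/u$, and let $Y$ now be the diffusion run backward in time from $(t,x)$ to time $0$. For $p>0$, comparison with the linear equation gives
\[
U(t,s,x)\le e^{Mt-p(s-1)}\,\E\,e^{p(x-Y_0)\cdot e}.
\]
On a block $[kT,(k+1)T]$, Gronwall's inequality bounds the distance from $Y$ to the trajectory with the same end point by $e^{LT}\sqrt{2\kappa}\,\sup_{[0,T]}|W|$. So each block contributes to the expectation a factor of at most $C\exp(pT\rho_T+Cp^2\kappa Te^{2LT})$. Thus $U\le C_1e^{-p(s-ct)}$, with $C_1$ independent of $(t,s,x)$ and
\[
c=\rho_T+(M+C)/p+Cp\kappa e^{2LT}.
\]
Hence $c_+\le c$. Take $p=e^{-LT}\kappa^{-1/2}$. \qed

\subsection{Flame Kernels Carried by a Trajectory}

We build a hot spot of radius comparable to $\sqrt{\kappa/m}$ which follows a given trajectory for all time. Its profile is of the type used in \cite{AW}.

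\begin{lem}\label{kernel}
For each $K\ge1$ there are $\epsilon_0>0$ and a compactly supported Lipschitz function $G:[0,\infty)\to[0,\beta]$ with $G(0)=\beta$, depending only on $n,\alpha,\beta,K$, with the following property. Let $\gamma$ be a trajectory, let $A(t)$ be a $C^1$ family of matrices with $\|A\|,\|A^{-1}\|\le K$, and set
\[
\xi=\sqrt{m/\kappa}\;A(t)^{-1}(x-\gamma(t)),\qquad w(t,x)=G(|\xi|).
\]
If $|(\partial_t+B\cdot\nabla)\xi|\le\epsilon_0m|\xi|$ on the support of $w$, then $w$ is a subsolution of (\ref{e1}).
\end{lem}

\pf Let $G=\beta$ on $[0,R]$. Continue $G$ as a $C^1$ function with $G''=-1/(2K^2)$ until it reaches the value $\alpha$, and call its slope there $-\sigma$. Then continue with $G''=\sigma^2/(4\alpha)$. The graph reaches zero at a point $R+R'$ with slope $-\sigma/\sqrt2$, and we set $G=0$ beyond it. The numbers $\sigma$ and $R'$ do not depend on $R$, and the corner at $R+R'$ is convex.

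The matrix $A^{-1}A^{-T}$ has its eigenvalues in $[K^{-2},K^2]$. So for $R<|\xi|<R+R'$,
\[
\frac1m\big(\kappa\Delta w-w_t-B\cdot\nabla w+f(w)\big)\ge aG''-\Big(\frac{nK^2}R+\epsilon_0(R+R')\Big)\sigma+1_{\{G\ge\alpha\}},
\]
with $a\in[K^{-2},K^2]$. The first and last terms on the right add up to at least $\min\{1/2,\ \sigma^2/(4\alpha K^2)\}$. Choose $R$ large, and then $\epsilon_0$ small. \qed

\subsection{Complete Burning Behind the Kernels}

\begin{lem}\label{burn}
If the function $w$ of Lemma \ref{kernel} is a subsolution for $t\ge0$, and $\gamma$ has rotation vector $\varrho$, then $c_-\ge\varrho\cdot e$.
\end{lem}

\pf Here $\kappa$ is fixed. For $\tau\ge0$, let $\bar u$ be the spatially periodic solution with data $\max_{k\in\Z^n}w(\tau,x-k)$ at time $\tau$. By comparison, $\max_x\bar u\ge\beta$ at all later times. We claim that $\bar u(t,\cdot)\to1$ as $t-\tau\to\infty$, uniformly in $x$ and $\tau$.

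The mean of $\bar u$ is nondecreasing, and the integral of $f(\bar u)$ over $[\tau,\infty)\times\T^n$ is at most one. Suppose that the mean does not tend to one uniformly in $\tau$. Then there are $\epsilon>0$ and longer and longer time intervals on which the mean is at most $1-\epsilon$ and the integral of $f(\bar u)$ tends to zero. After integer time shifts, parabolic estimates give a limiting entire solution with $f(\bar u)\equiv0$. It is a bounded periodic solution of the passive equation. The variance of such a solution decays exponentially, so it is a constant. This constant lies in $[\beta,1-\epsilon]$, where $f>0$, a contradiction. Parabolic estimates turn convergence of the mean into uniform convergence, which proves the claim.

Given $\epsilon>0$, continuous dependence on the data now yields $T$ and $R$, independent of $\tau$ and $x$, such that
\begin{equation}\label{local}
u(\tau,\cdot)\ge\bar u(\tau,\cdot)\ \text{ on the ball }B_R(x)\quad\Longrightarrow\quad u(\tau+T,x)\ge1-\epsilon .
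\end{equation}
By comparison, $u^a(t,x)\ge w(t,x-k)$ for all $t\ge0$ and all $k\in\Z^n$ with $k\cdot e\le a-C$. Let $c<\varrho\cdot e$ and $x\cdot e-a\le ct$. For large $t$, every kernel that meets $B_R(x)$ at time $\tau=t-T$ has such an index $k$, so (\ref{local}) applies. Thus $U\to1$ uniformly on $\{s\le ct\}$, and (\ref{behind}) gives $c_-\ge c$. \qed

\noindent{\it Proof of (ii) and (iii):} For (ii), take $A=I$ and a trajectory with $\varrho\cdot e=\rho(e)$. Then $|(\partial_t+B\cdot\nabla)\xi|\le L|\xi|$, so both lemmas apply with $K_0=1/\epsilon_0$. For (iii), take $A(t)=D\phi_t(\gamma(0))$. Then
\[
(\partial_t+B\cdot\nabla)\xi=\sqrt{m/\kappa}\;A^{-1}\big[B(x,t)-B(\gamma,t)-\nabla B(\gamma,t)(x-\gamma)\big].
\]
As $\kappa\to0$, this is $o(1)|\xi|$ on the support of $w$, uniformly in $t$. \qed

\begin{rmk}\label{C1}
The proof of Theorem \ref{T1} uses only the continuity of $B$ and $\nabla B$.
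\end{rmk}

\section{Residual Speeds for Slow Reactions}

\subsection{KPP Fronts and the Variational Principle}

\begin{theo}[Criterion for a Residual Speed]\label{T2}
Let $\theta=0$ and $f'(0)>0$, and put $\Lambda=(n+3)^2L/2$. For every $\kappa>0$,
\[
c_-(\kappa,e)\ge\rho(e)\,\min\{1,\ f'(0)/\Lambda\}.
\]
Consequently the speed is residual if and only if $\rho(e)>0$. Formula (\ref{main}) holds if $f'(0)\ge\Lambda$.
\end{theo}

\pf The function $f$ lies above reactions $g$ of the same class with $g(u)\le g'(0)u$ and $g'(0)$ arbitrarily close to $f'(0)$. So we may assume $f(u)\le ru$, where $r=f'(0)$. We use the variational principle \cite{Nadin,NRX,Wein}. For $p>0$, let $\mu(p)$ be the principal eigenvalue, that is, the number for which the passive equation has a solution $e^{-px\cdot e+\mu t}\Phi(x,t)$ with $\Phi>0$ periodic. Then solutions with our initial data spread at the speed
\[
c^*=\inf_{p>0}\frac{r+\mu(p)}p ,
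\]
so that $c_-\ge c^*$. Dividing the equation for $\Phi$ by $\Phi$ and integrating over $\T^n\times\T$, we find $\mu=\kappa\int|\nabla\log\Phi-pe|^2\ge0$.

Take a trajectory with $\varrho\cdot e=\rho(e)$. Set $\xi=\sqrt{L/\kappa}\,(x-\gamma(t))$ and $q=(1-|\xi|^2)_+$. Where $q>0$,
\[
(\partial_t+B\cdot\nabla-\kappa\Delta)q^2\le L\big((4n+12)q-8\big)\le\Lambda q^2 .
\]
So $e^{-\Lambda t}q^2$ is a passive subsolution, and it stays below a multiple of $e^{-px\cdot e+\mu t}\Phi$. Evaluating at $x=\gamma(t)$ and letting $t\to\infty$ gives $\mu(p)\ge p\rho(e)-\Lambda$. Hence
\[
\frac{r+\mu(p)}p\ge\max\Big\{\frac rp,\ \rho(e)+\frac{r-\Lambda}p\Big\}\ge\rho(e)\min\{1,r/\Lambda\}.
\]
The remaining assertions follow from Theorem \ref{T1}(i). \qed

\subsection{Ballistic Sets of Positive Volume}

By Birkhoff's theorem, the trajectory from almost every $x$ has a rotation vector $\varrho(x)$, and $\int_{\T^n}\varrho=0$. Put $J(e)=\int_{\T^n}(\varrho\cdot e)_+\,dx$. The next result applies to every reaction, and assumes no regularity of the ballistic set.

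\begin{theo}[Positive Volume]\label{T3}
Let $f$ satisfy (\ref{e2}). There is $C=C(n,\alpha,\beta)$ such that for every $\kappa>0$,
\[
c_-(\kappa,e)\ge\frac{J(e)}{C\,(1+\sqrt{L/m})}.
\]
\end{theo}

For a steady flow with $J(e)>0$, multiplying $B$ by a large amplitude $A$ multiplies $J$ and $L$ by $A$. So the theorem also shows that the speed grows at least like $\sqrt A$.

\medskip
\pf We combine integral identities of the kind used in \cite{CKOR} with the commutator estimate of DiPerna and Lions \cite{DL}. Let $w(x,t)$ be the indicator function of the trajectories with $\varrho\cdot e>0$. It is periodic, solves $w_t+\nabla\cdot(Bw)=0$, and satisfies $\int_{\T^n\times\T}wB\cdot e=J$. Let the subscript $\ell$ denote mollification in $x$ at the scale $\ell=\sqrt{\kappa/L}$. Then
\[
\partial_tw_\ell+\nabla\cdot(Bw_\ell)=\nabla\cdot F,\qquad F=Bw_\ell-(Bw)_\ell,
\]
and $|F|+\kappa|\nabla w_\ell|\le C\sqrt{\kappa L}$.

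Choose a smooth nondecreasing $g$ with $g=0$ on $[0,\alpha]$ and $g=1$ on $[\beta,1]$. Writing $g=g(U)$, we get from (\ref{hull})
\begin{align*}
\partial_t(gw_\ell)+D\cdot\big(g\,(Bw)_\ell-\kappa w_\ell Dg\big)
={}&w_\ell\,g'f(U)-\kappa w_\ell\,g''|DU|^2\\
&-g'\,DU\cdot(F+\kappa\nabla w_\ell).
\end{align*}
We integrate over $\R\times\T^n$. The end $s=-\infty$ contributes $-\int_{\T^n}wB\cdot e$ to the left side, and the mean of $w_\ell$ is constant in time. So $I(t)=\iint(g-1_{\{s<0\}})w_\ell$ satisfies
\begin{equation}\label{flux}
\int_{\T^n}wB\cdot e\le I'(t)+C\kappa\iint|DU|^2+C\sqrt{\kappa L}\iint|DU|\,1_{\{\alpha\le U\le\beta\}}.
\end{equation}
Since $g(U)\le U/\alpha$, (\ref{behind}) gives $I(t)\le V(t)/\alpha+o(t)$. By (\ref{mass}),
\[
\int_0^t\iint1_{\{\alpha\le U\le\beta\}}\le V(t)/m .
\]
Finally, the equation for $U(1-U)$, together with (\ref{mass}) and (\ref{behind}), gives
\[
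2\kappa\int_0^t\iint|DU|^2\le\iint U(1-U)+V(t)\le2V(t)+o(t).
\]
Integrating (\ref{flux}) in time and applying the Cauchy-Schwarz inequality, we obtain $Jt\le C(1+\sqrt{L/m})\,V(t)+o(t)$. \qed

\section{Generic Planar Flows}

In this section $n=2$. Let $\mathcal B^1$ be the Banach space of periodic, divergence free, mean zero flows for which $B$ and $\nabla B$ are continuous.

\begin{theo}[Generic Flows]\label{T4}
(i) There is an open dense set of smooth flows, in the $C^\infty$ topology, for which $\rho(e)>0$ on an open half circle of directions.

(ii) There is a dense $G_\delta$ subset of $\mathcal B^1$ on which $\rho(e)>0$ on an open half circle, and (\ref{main}) holds for every direction $e$ and every $f$ satisfying (\ref{e2}).
\end{theo}

By Theorems \ref{T1} and \ref{T2}, the flows in (i) have residual speeds for all classical KPP reactions and for all fast reactions.

\medskip
The map $\phi_1$ is a Hamiltonian diffeomorphism of $\T^2$. The correspondence $B\mapsto\phi_1$ is continuous and open in the $C^\infty$ topology, because a Hamiltonian diffeomorphism near the identity is generated by a small Hamiltonian vanishing near $t=0$ and $t=1$. So generic properties of such maps pass to flows. We use the following known results.

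\begin{itemize}
\item[(A)] An open dense set of smooth Hamiltonian diffeomorphisms of $\T^2$ have non-contractible periodic orbits \cite{LS2}. On the torus, these are the periodic orbits with nonzero rotation vector.
\item[(B)] For a $C^\infty$ generic Hamiltonian diffeomorphism of $\T^2$, each stable or unstable branch of each hyperbolic periodic point contains a transverse homoclinic point \cite{Oliv}; see also \cite{LS1,Mather}.
\item[(C)] The rotation set is compact and convex \cite{MZ}. Each rational point in its interior is the rotation vector of a periodic orbit \cite{Fr1}. If the map preserves area and the set is a segment, the same holds for each of its rational points \cite{Fr2}.
\item[(D)] A nontrivial hyperbolic basic set of a surface diffeomorphism which is not an attractor contains a periodic point with an unstable branch disjoint from the set \cite{NP}.
\end{itemize}

Part (i) follows from (A). For part (ii) we adapt an argument of Newhouse \cite{New}, keeping track of the rotation vector. A periodic orbit is {\it elliptic} if the trace of its monodromy matrix lies in $(-2,2)$. Theorem \ref{T1}(iii) applies to such orbits.

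\begin{lem}\label{elliptic}
Let the smooth flow $B$ have property (B). Let $\mathcal O\subset\R^2$ be an open set containing the rotation vector of a periodic orbit $P$. Then some periodic orbit with rotation vector in $\mathcal O$ can be made elliptic by an arbitrarily small perturbation in $\mathcal B^1$. The perturbation keeps the orbit, and is supported in any prescribed neighborhood of it.
\end{lem}

\pf Let $\gamma$ be a periodic orbit. Add to the stream function the term $\frac s2|x-\gamma(t)|^2$, cut off outside a small disc about $\gamma(t)$. The orbit is kept, and the flow changes by at most $C|s|$ in $\mathcal B^1$, whatever the radius of the disc. With a suitable choice of sign, the angle $\omega$ of a tangent vector along $\gamma$ obeys
\begin{equation}\label{angle}
\omega'=h(t,\omega)+s,
\end{equation}
where $h$ is independent of $s$, has period $\pi$ in $\omega$, and satisfies $|h_\omega|\le2L$.

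Suppose the lemma fails. Then there is $\epsilon>0$ such that no periodic orbit with rotation vector in $\mathcal O$ is elliptic for any $|s|\le\epsilon$. For each such orbit, the mean advance of $\omega$ over one period lies in $\pi\Z$. It is continuous in $s$, hence constant. So for $s=\pm\epsilon$, equation (\ref{angle}) has solutions $\omega_\pm$ that advance by the same multiple of $\pi$ over each period. Their difference is periodic, and has derivative $2\epsilon$ whenever it lies in $\pi\Z$. It therefore avoids $\pi\Z$, and we may take $\omega_-<\omega_+<\omega_-+\pi$.

For $s=0$, the flow of (\ref{angle}) maps $[\omega_-(t),\omega_+(t)]$ into $[\omega_-(t+1),\omega_+(t+1)]$, with a margin of at least $\epsilon e^{-2L}$ at each end. Since area is preserved, the cone criterion shows that all these orbits are hyperbolic, with constants depending only on $\epsilon$ and $L$. The closure of their union is thus a hyperbolic set.

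This closure contains the homoclinic class $H$ of $P$. Indeed, each transverse homoclinic point is a limit of periodic points whose orbits spend a fraction of time tending to one near $P$, and their rotation vectors tend to that of $P$. So $H$ is a hyperbolic basic set, and it is nontrivial by (B). If $H$ were an attractor, recurrence would force it to contain its open basin, so that $H=\T^2$. This is impossible, since no Anosov diffeomorphism of $\T^2$ is isotopic to the identity. By (D), some periodic point of $H$ has an unstable branch that misses $H$. By (B) this branch contains a transverse homoclinic point, which belongs to $H$. This is a contradiction. \qed

\noindent{\it Proof of (ii):} For $\eta>0$, let $\mathcal G_\eta$ be the set of flows in $\mathcal B^1$ having finitely many elliptic periodic orbits whose rotation vectors $\varrho_i$ are not all zero and satisfy
\[
\max_i\varrho_i\cdot e>\rho(e)-\eta\qquad\text{for all unit vectors }e.
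\]
Elliptic orbits persist under small perturbations, and $\rho(e)$ is upper semicontinuous in $(B,e)$ by (\ref{e3}). So $\mathcal G_\eta$ is open.

Smooth flows with properties (A) and (B) are dense in $\mathcal B^1$. The rotation set of such a flow contains $0$ and a nonzero rational vector. By (C), the rotation vectors of periodic orbits are dense in it. Choose finitely many of them, all nonzero, which are $\eta/4$-dense. Apply Lemma \ref{elliptic} to small disjoint discs about these vectors. The resulting orbits are distinct, so the perturbations can be made simultaneously. If they are small enough, they raise $\rho$ by less than $\eta/4$. Hence $\mathcal G_\eta$ is dense.

On $\bigcap_j\mathcal G_{1/j}$, parts (i) and (iii) of Theorem \ref{T1} and Remark \ref{C1} give (\ref{main}). \qed

\section{Two Explicit Flows}

In both examples the period is $2\pi$, which changes nothing above.

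\subsection{Example 1}

The time periodic cellular flow of \cite{ZCX} is
\begin{equation}\label{cell}
B=(\cos x_2,\ \cos x_1)+\delta\cos t\,(\sin x_2,\ \sin x_1).
\end{equation}
For $\delta=0$ all trajectories are bounded, so $c_+\le C/|\log\kappa|$.

\begin{theo}[Cellular Flow]\label{T5}
For $0<|\delta|\le1$, the flow (\ref{cell}) has periodic orbits with rotation vectors equal to positive and negative multiples of $(1,1)$. So in every direction not orthogonal to $(1,1)$, all classical KPP reactions and all fast reactions have a residual speed.
\end{theo}

\pf We shoot between lines of symmetry, as was done for the ABC flow in \cite{XYZ}. After a time shift we may assume $\delta>0$. With $p=(x_1-x_2)/2$ and $q=(x_1+x_2)/2$, trajectories solve
\[
\dot p=\sin p\,(\sin q-\delta\cos t\cos q),\qquad \dot q=\cos p\,(\cos q+\delta\cos t\sin q).
\]
This system is invariant under each of the maps sending $(p,q,t)$ to
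\begin{equation}\label{sym}
(p,-q,\pi-t),\qquad(\pi-p,\pi-q,\pi-t),\qquad(p,\pi-q,t+\pi).
\end{equation}
It suffices to find a trajectory with $q(t_1)=0$ and $q(t_2)=\pi$ at times $t_1<t_2$, both equal to $\pi/2$ modulo $2\pi$. By the first symmetry, it is invariant under reflection about each of these two instants. So over a time $2(t_2-t_1)$, $q$ advances by $2\pi$ and $p$ returns to its value. The third symmetry then gives the opposite orbit.

Set $X=\sin p\cos q$, $Y=\sin p\sin q$ and $\varpi=-\log\tan(p/2)$, so that $\cos p=\tanh\varpi$. For $0<p<\pi$,
\begin{equation}\label{XY}
\dot Y=\sin p\cos p,\qquad\dot X=-\delta\cos t\;\dot Y,\qquad-\dot\varpi=\frac{Y-\delta X\cos t}{\sqrt{X^2+Y^2}} .
\end{equation}

{\it Step 1.} Start at $t=\pi/2$ from $q=0$ and a small $p=p_0>0$. Let $T(p_0)$ be the first time at which $p=\pi/2$. Before $T$, the three functions $Y$ and $\delta Y\pm X$ are nondecreasing. As $p_0\to0$, $(X,Y)/p_0$ converges on bounded time intervals to the solution of $\dot Y=\sqrt{X^2+Y^2}$, $\dot X=-\delta\cos t\,\dot Y$ starting from $(1,0)$. For that solution $\delta Y\pm X\to\infty$. So for small $p_0$ we have
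\[
|X|<\delta Y\le Y
\]
from some fixed time up to and including $T$. On this interval, (\ref{XY}) gives $-\dot\varpi>0$ and $-\dot\varpi\ge(1-|\cos t|)/\sqrt2$. Hence $T$ is finite and continuous in $p_0$, and $T\to\infty$ as $p_0\to0$.

{\it Step 2.} We claim that for small $p_0$,
\begin{equation}\label{sign}
X(T)<0\ \text{ if }T\equiv\tfrac\pi2,\qquad X(T)>0\ \text{ if }T\equiv-\tfrac\pi2\pmod{2\pi}.
\end{equation}
The second case reduces to the first by the third symmetry in (\ref{sym}). In the first case, shift time so that $T=\pi/2$, and suppose $X(T)\ge0$. Put $Y_0=Y(-\pi/2)$. On $[-\pi/2,\pi/2]$ the function $X$ decreases, so $0\le X\le\delta Y_0$ there, and
\begin{equation}\label{contra}
\int_{-\pi/2}^{\pi/2}\cos t\;\dot Y\,dt\le Y_0 .
\end{equation}
If $X\le kY$ on $[0,\pi/2]$ with $k\le1$, then integrating the last equation of (\ref{XY}) gives
\[
\varpi(0)\ge\frac{\pi/2-k}{\sqrt{1+k^2}} .
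\]
Moreover $\dot Y\ge Y\tanh\varpi(0)$ on $[-\pi/2,0]$, since $\varpi$ decreases. With $k=1$ we get $\tanh\varpi(0)>3/8$, so $Y(0)\ge e^{3\pi/16}Y_0>1.8\,Y_0$. We may therefore take $k=0.56$, which gives $\varpi(0)>0.88$ and $\tanh\varpi(0)>2/3$. The left side of (\ref{contra}) is then at least
\[
Y_0\int_0^{\pi/2}\tfrac23\,e^{2s/3}\sin s\,ds=\tfrac6{13}\big(1+\tfrac23e^{\pi/3}\big)Y_0>1.3\,Y_0 .
\]
This contradiction proves (\ref{sign}).

{\it Step 3.} The path $\Gamma:p_0\mapsto(T,X(T))$ contains an arc crossing the strip $|t|\le\pi/2$, modulo $2\pi$. By (\ref{sign}) it has $X>0$ on the left side of the strip and $X<0$ on the right. Let $\Gamma'$ be the image of $\Gamma$ under $(t,X)\mapsto(\pi-t,-X)$. By the second symmetry in (\ref{sym}), it consists of points on $\{p=\pi/2\}$ whose trajectories later reach $q=\pi$ at a time equal to $\pi/2$ modulo $2\pi$. It contains an arc crossing the same strip with the opposite signs of $X$. The two arcs intersect. Since $X$ determines $q\in(0,\pi)$ when $p=\pi/2$, the trajectory through an intersection point is the one we need. \qed

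\subsection{Example 2}

Let $n=3$, write the coordinates as $(x,y,z)$, and take $e=(1,0,0)$ and
\begin{equation}\label{ex2}
B=(\cos y\cos z,\ \sin y\cos z,\ -\cos y\sin z).
\end{equation}
The line $y=z=0$ is a trajectory of speed one, so $\rho(e)=1$. Every classical KPP front therefore has a residual speed, and every fast reaction has limiting speed one.

\begin{theo}[No Residual Speed for Slow Combustion]\label{T6}
Let $f$ satisfy (\ref{e2}) with $\theta>0$, and suppose $f(u)\le r(u-\theta)_+$ with $r<1$. Then $c_+(\kappa,e)\to0$ as $\kappa\to0$ in the flow (\ref{ex2}).
\end{theo}

We first study the equation obtained by magnifying a trajectory in the invariant plane $z=0$. Along such a trajectory $\dot y=\sin y$, and the stretching factor $\sigma(t)=\exp\int_0^t\cos y$ has the form
\[
\sigma(t)=\frac{\cosh t_0}{\cosh(t-t_0)},\qquad t_0\in[-\infty,\infty],
\]
with $\sigma=e^{\pm t}$ when $t_0=\pm\infty$.

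\begin{lem}\label{filament}
There is $C_1=C_1(r,\theta)$ such that for all $t_0$ and all $b>0$, the solution of
\[
u_t=\sigma(t)^2u_{\xi\xi}+f(u),\qquad u(0,\xi)=\min\{1,\ b(1+\xi^2)^{-1/4}\},
\]
satisfies $u\le C_1b\,(\sigma(t)^2+\xi^2)^{-1/4}$ for all $t\ge0$. The same bound holds for the solution with $f=0$ and data $b(1+\xi^2)^{-1/4}$.
\end{lem}

\pf Let $G$ be the solution with $f=0$ and data $(1+\xi^2)^{-1/4}$, and put $S(t)=\int_0^t\sigma^2$. The heat kernel formula shows that $G$ is comparable to $(1+\xi^2+S)^{-1/4}$. Also $\sigma^2\le1+2S$. So it is enough to prove $u\le CbG$.

Let $W=(4b/\theta)^2$. If $W\le1$, there is no reaction and $u\le bG$. Otherwise $u(0,\cdot)\le\theta/4+1_{\{|\xi|\le W\}}$, and we claim that
\begin{equation}\label{zone}
u(t,\xi)>\theta\quad\Longrightarrow\quad|\xi|\le CW\ \text{ and }\ S(t)\le CW^2 .
\end{equation}
On the set described by the right side of (\ref{zone}) we have $bG\ge1/C$. Outside it $f(u)=0$. So the claim and the maximum principle give the lemma.

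Let $\sigma^*(t)$ be the maximum of $\sigma$ on $[0,t]$, attained at $t_*$. Then $\sigma(t')\le2\sigma^*(t)e^{-|t'-t_*|}$ on $[0,t]$, and so $S(t)\le C\sigma^*(t)^2$. Cut $[0,t]$ into unit intervals, the last one possibly shorter, and let $\sigma_j$ be the maximum of $\sigma$ on the $j$th. Suppose that $u\le\eta+1_{\{|\xi|\le W'\}}$ at the start of this interval, with $\eta\le\theta$. The function $(u-\eta)_+$ is a subsolution of the linear equation with growth rate $r$. It is therefore at most $\exp(2-(|\xi|-W')/\sigma_j)$ on the interval. So for any $\eta_j\in(0,1)$, the same type of bound holds throughout the interval with
\[
\eta+\eta_j\ \text{ in place of }\eta,\qquad W'+\sigma_j\big(2+\log(1/\eta_j)\big)\ \text{ in place of }W'.
\]
Take $\eta_j=\theta\,2^{-|j-t_*|}/16$ and sum over $j$. This gives
\begin{equation}\label{width}
u(t,\cdot)\le\theta/2+1_{\{|\xi|\le W+C\sigma^*(t)\}} .
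\end{equation}

It remains to show that the reaction stops before $\sigma^*$ exceeds $CW$. Let $t_1$ be the first time at which $\sigma=W$; if there is none, we are done. For $t_1+1\le t\le t_0$ we have $\sigma(t)\ge We^{t-t_1}/2$. Applying (\ref{width}) at time $t_1$ and then the heat kernel bound, we get
\[
(u-\theta/2)_+\le\frac{CWe^{r(t-t_1)}}{\sqrt{S(t)-S(t_1)}}\le Ce^{-(1-r)(t-t_1)} .
\]
The right side is at most $\theta/2$ at $t=t_1+\tau$, for some $\tau=\tau(r,\theta)\ge1$. If $t_1+\tau\le t_0$, then $u\le\theta$ from this time on. If not, then $\sup\sigma\le We^\tau$, because $\dot\sigma\le\sigma$. In both cases the reaction occurs only while $\sigma^*\le We^\tau$, and (\ref{zone}) follows from (\ref{width}). \qed

\noindent{\it Proof of Theorem \ref{T6}:} For $\kappa\le1$ define
\[
\zeta=x+\tfrac12\log\Big(1+\frac{\sin^2z}\kappa\Big),\qquad\text{so that}\qquad B\cdot\nabla\zeta=\frac{\kappa\cos y\cos z}{\kappa+\sin^2z}.
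\]
The quantities $B\cdot\nabla\zeta$, $\sqrt\kappa\,\nabla\zeta$ and $\kappa\Delta\zeta$ are bounded uniformly in $\kappa$. Hence the solution with data $\min\{1,e^{-\zeta/2}\}$ obeys
\begin{equation}\label{crude}
u\le e^{Ct}e^{-\zeta/2}.
\end{equation}
Put $C_0=2\max\{C_1,1/\theta\}$. We claim that for each $T$, and all $\kappa\le\kappa_0(T)$,
\begin{equation}\label{step}
u(T,\cdot)\le C_0e^{-\zeta/2}.
\end{equation}
The equation is invariant under translations in $x$ and $t$, so (\ref{step}) can be iterated. Since $\zeta-x$ is bounded for fixed $\kappa$, this gives $c_+\le2(\log C_0)/T$. As $T$ is arbitrary, the theorem follows.

Suppose that (\ref{step}) fails at points $P_j$ for a sequence $\kappa_j\to0$. Let $\gamma_j$ be the trajectory with $\gamma_j(T)=P_j$, and put $\lambda_j=\exp(-\zeta(\gamma_j(0))/2)$. Since $u\le1$ we have $\zeta(P_j)>0$, so the $\lambda_j$ are bounded. Set
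\[
v_j(t,\Xi)=\lambda_j^{-1}u\big(t,\gamma_j(t)+\sqrt{\kappa_j}\,\Xi\big).
\]
By (\ref{crude}), $v_j\le C_Te^{C|\Xi|}$ on $[0,T]$. Along a subsequence, $\lambda_j\to\lambda$, $\gamma_j\to\gamma$ modulo periods, and $v_j$ converges locally uniformly on $[0,T]\times\R^3$ to a solution of
\[
v_t+\big(\nabla B(\gamma(t))\,\Xi\big)\cdot\nabla v=\Delta v+\lambda^{-1}f(\lambda v).
\]
The last term is absent if $\lambda=0$, because $f$ vanishes near zero. Solutions of exponential growth are determined by their data. By assumption,
\begin{equation}\label{bad}
v(T,0)\ge C_0\lim_j\exp\Big(-\tfrac12\big[\zeta(\gamma_j(T))-\zeta(\gamma_j(0))\big]\Big).
\end{equation}
Let $z_j$ be the third coordinate of $\gamma_j(0)$. Passing to a further subsequence, we are in one of two cases.

If $|\sin z_j|/\sqrt{\kappa_j}\to\infty$, then $B\cdot\nabla\zeta\to0$ along $\gamma_j$, so the limit in (\ref{bad}) is one. The initial value of $v$ is the constant $\min\{1,1/\lambda\}$. Thus $v\equiv1$ if $\lambda\le\theta$, and $v\le1/\lambda<1/\theta$ otherwise. Both contradict (\ref{bad}).

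In the other case, using periodicity and the symmetry $(y,z)\mapsto(y+\pi,z+\pi)$, we may assume $z_j/\sqrt{\kappa_j}\to\eta_0\in\R$. Then $\gamma$ lies in the plane $z=0$, and the third component of $\nabla B(\gamma)\,\Xi$ is $-\Xi_3\cos y$. The initial value of $v$ depends only on $\Xi_3$, and so does $v$ at later times. In the variable $\xi=\eta_0+\sigma(t)\,\Xi_3$, the function $\lambda v$ is the solution in Lemma \ref{filament} with $b=\lambda(1+\eta_0^2)^{1/4}$. If $\lambda=0$, then $v=(1+\eta_0^2)^{1/4}G$. In either event,
\[
v(T,0)\le C_1\Big(\frac{1+\eta_0^2}{\sigma(T)^2+\eta_0^2}\Big)^{1/4}.
\]
Along $\gamma$, the coordinate $x$ increases by $\log\sigma(T)$, while the third coordinate of $\gamma_j(T)/\sqrt{\kappa_j}$ tends to $\eta_0/\sigma(T)$. So the factor multiplying $C_1$ is exactly the limit in (\ref{bad}). This contradicts $C_0\ge2C_1$. \qed

\begin{rmk}
Two questions are left open. For a slow KPP reaction in a given flow, Theorems \ref{T1} and \ref{T2} bound the residual speed from both sides but need not determine it. For a slow combustion reaction, we do not decide whether the speed is residual in a chaotic flow to which neither Theorem \ref{T1}(iii) nor Theorem \ref{T3} applies. In particular, we make no claim about slow combustion in the flow (\ref{cell}).
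\end{rmk}

\end{document}
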